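# The classification of arc-transitive dihedrants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the connected arc-transitive Cayley graphs of dihedral groups, with no restriction on order or valency. After twin vertices are identified, such a graph is of one of two kinds. Either it is a tensor product of complete graphs and a normal Cayley graph of an abelian group, or it is a cyclic Haar graph whose connection set is a product of an affine orbit and known (relative) difference sets. We determine the automorphism groups. We also prove that connected edge-transitive cyclic Haar graphs are isomorphic only when their connection sets are affinely equivalent.

## 1. Introduction

Kovács [8] and Li [13] classified the arc-transitive circulants. Li, Xia and Zhou [14] made the classification explicit, found the automorphism groups, and proved the Cayley isomorphism property.

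The next case is that of *dihedrants*, the Cayley graphs of dihedral groups. Arc-transitive dihedrants have been classified under each of the following hypotheses:

- small valency, for example by Marušič–Pisanski [15] and Kovács–Kuzman–Malnič [10];
- 2-arc-transitivity, by Du–Malnič–Marušič [3], with additions in [17, 6];
- local primitivity [16] or 2-distance-transitivity [4];
- order twice a prime power, by Kovács [9] and Song–Li–Zhang [18];
- the existence of an arc-regular group in which the cyclic subgroup is core-free [11].

Devillers, Giudici and Jin [2] determined the basic normal quotients of arc-transitive bicirculants, but not their covers. In April 2026, Huang and Xie [5] described the complete classification of arc-transitive dihedrants as open. We give that classification here.

Throughout, $D$ is dihedral of order $2n\ge2$. It has a cyclic subgroup $C$ of order $n$, and every element outside $C$ is an involution inverting $C$. Tensor and lexicographic products are written $\Gamma\times\Sigma$ and $\Gamma[\Sigma]$. *Twins* are distinct vertices with the same neighbourhood. A connected edge-transitive dihedrant is arc-transitive, because a reflection in its connection set reverses an edge.

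### Graphs of abelian type

A graph is *of abelian type* if it is
$$\mathrm{Cay}(A_0,T)\times \mathsf K_{m_1}\times\dots\times \mathsf K_{m_r}\qquad(r\ge0,\ m_i\ge4),$$
where

- $A_0$ is abelian, and $T=T^{-1}$ is a generating orbit of a subgroup of $\operatorname{Aut}A_0$;
- $A_0\times\mathbb Z_{m_1}\times\dots\times\mathbb Z_{m_r}$ is nontrivial and has a cyclic subgroup of index at most 2.

If $A_0=1$, the first factor is a single loop.

### Standard Haar graphs

For $S\subseteq C$, the graph $\mathrm{Haar}(C,S)$ has vertex set $C\times\{0,1\}$ and edges $(x,0)\sim(xs,1)$ for $s\in S$. It is the dihedrant $\mathrm{Cay}(D,bS)$, where $b\in D\setminus C$.

A *piece* is a cyclic group $Z$ with a subgroup $Z^\circ$ and a subset $R$, as in the table. Here $\mathrm{Tr}$ is the trace from $\mathbb F_{q^d}$ to $\mathbb F_q$, and $U\le\mathbb F_q^*$. The group $G$ acts edge-transitively on $\mathrm{Haar}(Z,R)$, preserving the parts and centralising $Z^\circ$.

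| | $Z$ | $Z^\circ$ | $R$ | $G$ |
|---|---|---|---|---|
| P1 | $\mathbb Z_m$, $m\ge4$ | trivial | $\mathbb Z_m\setminus\{0\}$ | $S_m$ |
| P2 | $\mathbb F_{q^d}^*/\mathbb F_q^*$, $d\ge3$ | trivial | image of $\{x\ne0:\mathrm{Tr}\,x=0\}$ | $\mathrm{P\Gamma L}_d(q)$ |
| P3 | $\mathbb F_{q^d}^*/U$, $d\ge2$, $q^d>4$ | $\mathbb F_q^*/U$ | image of $\{x:\mathrm{Tr}\,x=1\}$ | centraliser of $Z^\circ$ in $\mathrm{\Gamma L}_d(q)/U$ |
| P4 | $\mathbb Z_{11}$ | trivial | $\{1,3,4,5,9\}$ or its complement | $\mathrm{PSL}_2(11)$ |
| P5 | $\mathbb Z_{14}$ | $\{0,7\}$ | $\{0,1,9,11\}$ | $\mathrm{PSL}_3(2)\times\mathbb Z_2$ |

The graphs of the individual pieces are known [3, 10, 17]. We combine them as follows.

Choose subgroups $N,Z_1,\dots,Z_r$ of $C$, with $r\ge0$, such that $C/N$ is the direct product of the groups $Z_iN/N$. Identify each $Z_i$ with the group of a piece, in such a way that $Z_i^\circ=Z_i\cap N$.

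Call a permutation $x\mapsto x^k\nu$ of $N$ *admissible* if, for every piece of type P3, the exponent $k$ is congruent modulo $|Z_i^\circ|$ to a power of the characteristic. If $T\subseteq N$ is an orbit of a group of admissible maps, we call
$$S=T\,R_1R_2\cdots R_r$$
a *standard set*.

### Results

**Theorem A.** *A connected graph is an arc-transitive dihedrant if and only if it has even order and is isomorphic to $\Sigma[\overline{\mathsf K}_t]$, where $t\ge1$ and $\Sigma$ is either of abelian type or the Haar graph of a standard set.*

If $\Sigma$ is twin-free, then $\operatorname{Aut}\Sigma[\overline{\mathsf K}_t]=S_t\wr\operatorname{Aut}\Sigma$. So the next theorem determines all the automorphism groups.

**Theorem B.** *Let $\Gamma=\mathrm{Cay}(D,S)$ be connected, twin-free and arc-transitive.*

*(a) Suppose $S\cap C=\emptyset$, and write $S=bS'$. Then $S'$ is a translate of a standard set. The data can be chosen so that the part-preserving subgroup of $\operatorname{Aut}\Gamma$ has the central product $N\circ G_1\circ\dots\circ G_r$ as a normal subgroup, with quotient the group of all admissible maps preserving $T$.*

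*(b) Suppose $S\cap C\neq\emptyset$. Then $\Gamma$ is of abelian type. The data can be chosen so that*
$$\operatorname{Aut}\Gamma=(A_0\rtimes\operatorname{Aut}(A_0,T))\times S_{m_1}\times\dots\times S_{m_r}.$$

**Theorem C.** *Let $\mathrm{Haar}(C,S)$ be connected and edge-transitive. Then $\mathrm{Haar}(C,S')\cong\mathrm{Haar}(C,S)$ if and only if $S'=S^\alpha c$ for some $\alpha\in\operatorname{Aut}C$ and $c\in C$.*

Theorem C fails for general cyclic Haar graphs [19].

As a check on the list, the pieces with $|R|=4$ give graphs of orders 10, 14, 26, 28 and 30. These are the five sporadic tetravalent graphs of [10].

The proof works upwards from the normal subgroups of $\operatorname{Aut}\Gamma$. The key fact is that, in the absence of twins, every normal subgroup acts faithfully on each of its orbits (Lemma 3.2). The classification of finite simple groups enters through (F1) and (F2) below.

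## 2. Quoted results

We write $\mathbf C_G(H)$ for centralisers and $\mathbf Z(G)$ for centres.

**(F1)** [7, 12] A primitive group of degree $m$ with a regular cyclic subgroup is a subgroup of $\mathrm{AGL}_1(m)$ with $m$ prime, or is $S_4$, or is one of the following almost simple groups:

- $A_m$ or $S_m$;
- a group between $\mathrm{PGL}_d(q)$ and $\mathrm{P\Gamma L}_d(q)$, acting on projective points;
- $\mathrm{PSL}_2(11)$ or $M_{11}$ with $m=11$, or $M_{23}$ with $m=23$.

In the projective case the regular cyclic subgroups are Singer subgroups, except for subgroups of $\mathrm{P\Gamma L}_2(8)$ not contained in $\mathrm{PGL}_2(8)$.

**(F2)** [18, Theorem 3.3] A primitive group with a regular dihedral subgroup is 2-transitive (this part is due to Wielandt). It is affine, or it is almost simple with socle $A_m$, $\mathrm{PSL}_2(q)$ with $q$ odd, $M_{12}$, $M_{22}$ or $M_{24}$, in its natural action.

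**(F3)** [14] A connected arc-transitive circulant digraph has the form $(\Gamma_0\times\mathsf K_{n_1}\times\dots\times\mathsf K_{n_r})[\overline{\mathsf K}_t]$, where $n_i\ge4$ and the tensor factors have pairwise coprime orders. Here $\Gamma_0$ is a normal arc-transitive circulant, and its connection set consists of generators. The automorphism group is $S_t\wr(\operatorname{Aut}\Gamma_0\times\prod S_{n_i})$. The digraph determines its connection set up to a group automorphism. In particular, *the connection set contains a generator*.

**(F4)** (Schur; see [20, Theorem 23.9]) Let a permutation group contain a regular abelian subgroup $A$, identified with the domain. If $k$ is coprime to $|A|$, then $x\mapsto x^k$ permutes the orbits of the stabiliser of $1$.

We also use the Schur multipliers of the simple groups above and the following standard facts (see [1] for the individual groups).

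- The simple socles in (F1) and (F2) are 2-transitive. An automorphism yields an inequivalent action only for $\mathrm{PSL}_d(q)$ with $d\ge3$, for $\mathrm{PSL}_2(11)$ of degree 11, for $A_6$ of degree 6, and for $M_{12}$. In the first two cases the second action is on hyperplanes or on the blocks of the 11-point biplane. In the last two cases a point stabiliser is transitive in the second action.
- Let $d\ge3$ and let $p$ be the characteristic. Collineations normalising a Singer subgroup act on it as $x\mapsto x^{p^i}$, which is never inversion. Correlations act as $x\mapsto x^{-p^i}$.
- The group $3.A_6$ has no element of order 9. Fixed-point-free involutions of $M_{12}$ lift to elements of order 4 in $2.M_{12}$. The faithful irreducible characters of $2.M_{22}$ have degree 10 or at least 56. The action of $M_{11}$ on 22 points has subdegrees $1,1,20$.

**Lemma 2.1.** *Let $L$ be quasisimple, with $L/\mathbf Z(L)$ acting on $m$ points as one of the socles in (F1) or (F2). Let $\theta$ be a nontrivial homomorphism from a point stabiliser $L_\delta$ to an abelian group, injective on $\mathbf Z(L)$. Then one of the following holds.*

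1. *$L$ is a quotient of $\mathrm{SL}_d(q)$ acting on projective points, and $\theta(g)=\theta_0(\lambda)$, where $\lambda$ is the eigenvalue of $g$ on $\delta$ and $\theta_0$ is a homomorphism on $\mathbb F_q^*$.*
2. *$L=\mathrm{PSL}_3(2)$, $m=7$, and $\theta$ is the sign character of $L_\delta\cong S_4$.*
3. *$L=M_{11}$ and $\ker\theta=A_6$.*
4. *$L=3.A_6$ with $m=6$, or $L=2.M_{12}$; in both cases $L_\delta=\mathbf Z(L)\times\ker\theta$.*

*Proof.* We have $\mathbf Z(L)\cap L_\delta'=1$. By transfer, $\mathbf Z(L)\cap P\le P'$ for every Sylow subgroup $P$. So every prime dividing $|\mathbf Z(L)|$ divides $m$.

In the projective case, which includes $A_5=\mathrm{PSL}_2(4)$, it follows that $L$ is a quotient of $\mathrm{SL}_d(q)$. The point stabiliser in $\mathrm{SL}_d(q)$ has abelianisation $\mathbb F_q^*$ unless $(d,q)=(3,2)$.

In the other cases $L_\delta/\mathbf Z(L)$ is perfect, except for $M_{11}$. The cover $2.A_m$ does not split over $A_{m-1}$. The cover $2.M_{22}$ does not split over the point stabiliser, since 22 is not a sum of faithful character degrees. The Schur multipliers now leave only the listed cases. ∎

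## 3. Normal subgroups of twin-free graphs

In Sections 3–5, $\Gamma=\mathrm{Cay}(D,S)$ is connected, twin-free and arc-transitive. Its vertex set is $V$, and $D\le X=\operatorname{Aut}\Gamma$. Let $u$ be the identity vertex and $v$ a neighbour of $u$.

Blocks are blocks of $X$ unless stated otherwise. A block containing $u$ has the form $u^H$ with $H\le D$. Put $C_H=C\cap H$. If $H\le C$, the blocks of the system are the $H$-orbits. If $H\not\le C$, then $C$ is transitive on the blocks and $C_H$ has two regular orbits on each block.

Connectedness and twin-freeness give two principles.

- **(C)** An $X$-equivariant function on $V$ that agrees on $u$ and $v$ is constant.
- **(T)** An automorphism preserving $\Gamma(x)$ fixes $x$. No neighbourhood contains a block of size greater than 1.

Say that $\Gamma$ *splits* if $\Gamma=\mathsf K_m\times\Gamma'$ with $m\ge4$ and $X=S_m\times\operatorname{Aut}\Gamma'$. We allow $\Gamma'$ to be a single loop.

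**Lemma 3.1.** *Suppose that $L\trianglelefteq X$ is 2-transitive of degree at least 4 on each of its orbits, and that $L_u$ and $L_v$ are conjugate in $L$. Then $\Gamma$ splits.*

*Proof.* By (C), all the groups $L_x$ are conjugate in $L$. Each fixes exactly one vertex in each $L$-orbit. So $x\mapsto(L_x,x^L)$ is an $X$-equivariant product decomposition of $V$. Adjacent vertices have different first coordinates by (C), and 2-transitivity gives the result. ∎

**Lemma 3.2.** *The kernel of $X$ on any block system is faithful on each block. In particular, abelian normal subgroups of $X$ are semiregular.*

*Proof.* Take a counterexample with smallest blocks. Let $K$ be its kernel, so that the blocks are the $K$-orbits. Write $u^K=u^H$, and let $J_x\ne1$ be the kernel of $K$ on $x^K$.

For adjacent $x,y$, the set $y^{J_x}$ is a block for $K$ whose size $e$ does not depend on the arc. By (C), $e>1$. The stabiliser of this set in $C_H$ has order $e$ or $e/2$. So the subgroup of $C$ of order $e/\gcd(e,2)$ preserves $\Gamma(x)$, and (T) gives $e=2$.

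Thus $J_x/(J_x\cap J_y)$ is a 2-group. By connectedness, $J_x$ is a 2-group. It therefore meets $E=\Omega_1(\mathbf Z(O_2(K)))$ nontrivially. By minimality, $E$ is transitive on each block, so $O_2(K)$ induces a regular group on each block. Hence $|J_x:J_x\cap J_y|=2$.

Intersect the groups $J_y$ one at a time, taking each new vertex adjacent to an earlier one. This gives a $K$-normal series of $J_x$ with factors of order at most 2. So $J_x$ contains a central involution of $K$. By minimality again, $\Omega_1(O_2(\mathbf Z(K)))$ is transitive on each block. It follows that $K$ is elementary abelian.

Now $|C_H|\le2$. Blocks of size 2 contradict (T). So $H\not\le C$ is a Klein four-group, and $H$ and $K$ induce the same group on $u^H$.

Let $W$ be the 2-dimensional space of characters of $K$ that are trivial on $J_u$. An element $b\in H\setminus C$ fixes $W$ pointwise. Suppose that $a\in C$ and $W\cap W^a=\langle f\rangle$ is 1-dimensional. Write $f=g^a$ with $g\in W$. Applying $b$ gives $f=g^{a^{-1}}$. So $g=f^a\in W\cap W^a$, and hence $f^a=f$.

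All $X$-conjugates of $W$ are $C$-conjugates. Writing $C_f$ and $C_W$ for stabilisers, we conclude that the number of conjugates containing a given nonzero $f\in W$ is $|C_fC_W:C_W|$.

For $y\in\Gamma(u)$, let $f_y$ be the character with kernel $J_uJ_y$. It lies in at least two conjugates of $W$. The $f_y$ form one $X_u$-orbit. Since $C$ is cyclic, $C_{f_y}C_W$ is therefore one fixed subgroup properly containing $C_W$.

If all the $f_y$ were equal, the two vertices of $u^{\ker f_y}$ would be twins. So two of them, $f$ and $g$, span $W$. The subgroup lattice of $C$ is distributive, so
$$C_fC_W\cap C_gC_W=(C_f\cap C_g)C_W=C_W.$$
This is a contradiction. ∎

### The groups $N$, $A$ and $Y$

If $S\cap C=\emptyset$, let $N$ be the largest subgroup of $C$ that is normal in $X$. Otherwise, let $N$ be maximal among the abelian normal subgroups of $X$ centralised by $C$. In both cases put
$$A=NC,\qquad Y=\mathbf C_X(N).$$

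If $A$ is transitive, it is regular. If not, $N$ has the same orbits as a subgroup of $C$, and Lemma 3.2 shows that these two commuting groups coincide. So **either $A=C$ or $A$ is regular**.

In every case $A/N$ is cyclic, $N$ is the largest $X$-normal subgroup of $A$, and $D$ normalises every group between $N$ and $A$. Bars denote passage to $N$-orbits.

**Lemma 3.3.** *An element of $Y_u$ that fixes $\bar v$ fixes $v$. The kernel of $Y$ on $\bar V$ is $N$.*

*Proof.* Let $S_1,\dots,S_k$ be the $Y_u$-orbits on $\Gamma(u)$. The group $X_u$ permutes them transitively. We claim that they have the same stabiliser in $N$. These stabilisers have equal orders, so the claim is clear if $N$ is cyclic.

Otherwise $A$ is regular, and we identify it with $V$. The subgroups $\langle S_j\rangle N$ are blocks of $Y$ permuted by $X_u$, so they have equal orders. Since $A/N$ is cyclic and $\Gamma$ is connected, they all equal $A$. By (F3), each $S_j$ contains a generator of $A$ modulo $N$. By (F4), each $S_j$ is then an $N$-translate of the image of $S_1$ under a power automorphism. The claim follows.

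The common stabiliser preserves $\Gamma(u)$, so it is trivial by (T). This proves the first assertion. The second follows by connectedness. ∎

A *shift* is an automorphism that moves every vertex to a neighbour. Conjugates of shifts are shifts. **An element of $A$ that moves one vertex to a neighbour is a shift.** This is clear when $A$ is regular. For elements of $C$ it holds in every dihedrant, because reflections invert $C$ and the graph is undirected.

**Lemma 3.4.** *Suppose that $N$ has a unique involution $z$. Let $M\trianglelefteq X$, with $\mathbf Z(M)=N$ and with $W=M/N$ an elementary abelian 2-group. Give $W$ the commutator form, and put $W_x=M_xN/N$. Let $s\in A$ be a shift, and put $I=W(s-1)$. Then*
$$\mathbf C_M(s)/N=I^\perp\qquad\text{and}\qquad I\cap W_x=0\ \text{ for all }x.$$

*Proof.* Since $z$ is central in $X$, arc-transitivity and (T) show that $a$ and $az$ are never both shifts.

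The space $I^\perp$ is the fixed space of $s$. If $m^s=m\nu$ with $\nu\in N$, then $\nu^2=1$. If $\nu=z$, then $s^m=sz$ is a shift, which is impossible. This proves the first assertion.

If $I\cap W_x\ne0$, then some conjugate of $s$ equals $y\nu s$ with $1\ne y\in M_x$ and $\nu\in N$. So $\nu s$ moves $x$ to a neighbour. Since $y$ is conjugate to $yz$, the element $yz$ also fixes a vertex, and $z\nu s$ moves that vertex to a neighbour. Thus $\nu s$ and $z\nu s$ are both shifts, a contradiction. ∎

## 4. Minimal blocks above $N$

In this section, $A_1$ is minimal among the groups $N<A_1\le A$ whose orbits form a block system. Let $K$ be the kernel of $Y$ on this system. Put $m=|A_1:N|$, $B=u^{A_1}$ and $B'=v^{A_1}$.

**Proposition 4.1.** *The group $K/N$ acts faithfully on $\bar B$, as $S_4$ or as an almost simple group from (F1).*

*Proof.* The group $X_B$ is primitive on $\bar B$, and its normal subgroup $K$ induces a group containing an $m$-cycle. We apply (F1).

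*The affine case of prime degree $p$ does not occur.* In that case $K/N$ embeds in a power of $\mathrm{AGL}_1(p)$. So it has a normal elementary abelian Sylow $p$-subgroup $M/N$, and $A_1\le M\trianglelefteq X$.

If $M$ were abelian, it would be semiregular and hence equal to $A_1$, contrary to the choice of $N$. So $M$ is nonabelian. Each $M_xN$ is abelian of index $p$ and therefore contains $\mathbf Z(M)$. Lemma 3.3 gives $\mathbf Z(M)=N$.

If $M_uN=M_vN$, then $M_u=M_v$ by Lemma 3.3, so $M_u=1$ by (C). This is impossible. Thus these two abelian subgroups are distinct, their intersection is central, and $|M:N|=p^2$.

If $p=2$, then $A_1$ is the only semiregular group among the three groups strictly between $N$ and $M$. So $A_1\trianglelefteq X$, a contradiction.

If $p$ is odd, then $x\mapsto x^pN^p$ is a homomorphism $M\to N/N^p$. It kills $M_u$, $M_v$ and $N$, which generate $M$. But it is nontrivial on $A_1$, because $p$ divides $|N|$ and the Sylow $p$-subgroup of $A$ is cyclic. This is again a contradiction.

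*Faithfulness.* Let $J$ be the kernel of $K$ on $\bar B$. It is abelian by Lemma 3.2. If $J$ is trivial on $\bar B'$, then $J=N$ by (C) and Lemma 3.3.

Suppose not. Then $m=4$, the group $J$ is regular on $B'$, and $J/N$ is an irreducible $K$-module of order 4. Let $M/N=O_2(K/N)$. This group is elementary abelian, and $|M:J|=4$. So $M$ is not semiregular and hence is nonabelian.

The centre of $M$ is semiregular, so it meets $J$ in $N$. It cannot cover the irreducible module $M/J$. Therefore $\mathbf Z(M)=N$, and $|N|$ is even.

The squaring map $J/N\to N/N^2$ is $K$-invariant, so it is trivial. Hence $E=\Omega_1(O_2(J))$ satisfies $EN=J$. The $K$-block $v^E$ is the orbit of a 2-subgroup $A_2\le A_1$ with $A_2N=A_1$.

The group $A_2$ acts affinely on $v^E$, and its linear part fixes the subspace $E\cap N$ of codimension 2 pointwise. In the corresponding linear representation of dimension $\dim E+1$, each $g\in A_2$ therefore satisfies $(g-1)^4=0$. So $g^4=1$, and $A_1\cong N\times\mathbb Z_4$. Since $|A:C|\le2$, it follows that $A$ is regular and $|N|\equiv2\pmod4$.

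By (F3), there is a shift $s$ with $\langle s\rangle N=A$. We have $W_u=J/N=W_u^\perp$, so Lemma 3.4 shows that $\mathbf C_M(s)$ is transitive on $B$. This group centralises $A$, so it lies in $A$ and equals $A_1$. But $M/N$ is elementary abelian, a contradiction. ∎

Let $L$ be the last term of the derived series of $K$ if $m>4$, and let $L=K'$ if $m=4$. Then $L\trianglelefteq X$, and $L$ is quasisimple, $A_4$ or $\mathrm{SL}_2(3)$. Put $\bar L=LN/N$.

The stabiliser $L_{\bar x}$ acts on $\bar x$ through a homomorphism $\theta_x:L_{\bar x}\to N$, which is the identity on $\mathbf Z(L)$. These homomorphisms are conjugate under $X$. Lemma 3.3 gives
$$\theta_u=\theta_v\quad\text{on }L_{\bar u}\cap L_{\bar v}.\tag{1}$$

**Proposition 4.2.** *There is a piece $(Z,Z^\circ,R)$ with $A_1=ZN$ and $Z^\circ=Z\cap N$, and a translate $R'$ of $R$ in $A_1$, such that*
$$v^{K_u}=v^{(LN)_u}=v^{R'}.$$
*In type P3, the group $X_B$ acts on $Z^\circ$ by field automorphisms.*

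*Proof.* Let $\Sigma$ be the bipartite graph on $B\sqcup B'$ with edge set $(u,v)^K$. By Lemma 3.3, it is a regular $N$-cover of its quotient $\bar\Sigma$.

The actions of $\bar L$ on $\bar B$ and $\bar B'$ differ by an automorphism induced by $D$, which normalises $A_1/N$. This excludes the exceptional automorphism of $S_6$. So $\bar L$ has two orbits on $\bar B\times\bar B'$, of different sizes, and $\bar\Sigma$ is one of them. In particular, $LN$ is edge-transitive on $\Sigma$.

By (C), applied to $x\mapsto L_{\bar x}$, the graph $\bar\Sigma$ is not a matching. It is therefore the bipartite complement of a matching, or the incidence or non-incidence graph of a projective space or of the 11-point biplane.

*Suppose $\theta_u$ is trivial.* Then $\Sigma$ consists of copies of $\bar\Sigma$, permuted regularly by $N$. The stabiliser $Z$ of one copy in $A_1$ is a cyclic complement to $N$. By (F1), we obtain P1, P2, P4, or P3 with $U=\mathbb F_q^*$. We choose P1 whenever $\bar\Sigma$ is the complement of a matching.

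*Suppose $\theta_u$ is nontrivial.* We apply Lemma 2.1. The case $m=4$ also has the form of case 1 of that lemma, with $(d,q)=(2,3)$, because $\theta_u$ kills the subgroup $K_u'$ of order 3.

Case 3 contradicts (1), by the subdegrees of $M_{11}$ on 22 points. If $L=3.A_6$, a generator of the Sylow 3-subgroup of $A_1$ has the form $l\nu$ with $l^3=1$ and $\nu\in N$. Its cube cannot generate the Sylow 3-subgroup of $N$, a contradiction.

In cases 1 and 2 with $d\ge3$, the pair $(\bar u,\bar v)$ is neither a pair of distinct points nor a flag. Indeed, in case 1 the two eigenvalues occurring in (1) would vary independently. In case 2, a suitable transvection with centre $\bar u$ would be even in $L_{\bar u}$ and odd in $L_{\bar v}$. So for every $d\ge2$, the graph $\bar\Sigma$ is the point–hyperplane non-incidence graph.

*Case 1.* By (1), the map $\theta_v$ is $\theta_0$ applied to the eigenvalue on $\mathbb F_q^d/\bar v$. Hence $\Sigma$ has the following model. Its vertices are the classes $[x,\nu]$ and $[f,\nu]$, where $x$ is a nonzero vector, $f$ is a nonzero linear form and $\nu\in N$, subject to
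$$[\lambda x,\nu]=[x,\theta_0(\lambda)\nu],\qquad[\lambda^{-1}f,\nu]=[f,\theta_0(\lambda)\nu].$$
The edges join $[x,\nu]$ to $[f,\nu]$ when $f(x)=1$. The group $\mathrm{GL}_d(q)\times N$ acts on this model.

Let $g\in X_B$ induce a collineation with field automorphism $\sigma$. Equivariance gives $\theta_0(\lambda)^g=\theta_0(\lambda^\sigma)$. This proves the last assertion of the proposition. It also excludes the exception for $q=8$ in (F1), since $A_1$ centralises $N$.

So we may identify $\mathbb F_q^d$ with $\mathbb F_{q^d}$ in such a way that $A_1$ and $\mathbb F_{q^d}^*$ induce the same group on $\bar\Sigma$. Since $\bar\Sigma$ is connected, an automorphism of $\Sigma$ that commutes with $N$ and is trivial on $\bar\Sigma$ lies in $N$. Hence $A_1=ZN$, where $Z=\mathbb F_{q^d}^*/\ker\theta_0$.

Take $[1,1]$ and $[\mathrm{Tr},1]$ as base vertices. The connection set is then the image of $\{y:\mathrm{Tr}(y^{-1})=1\}$. After composing the identification with inversion, this is P3.

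*Case 2.* The subgraph on $u^L\sqcup v^L$ is a double cover of $\bar\Sigma$. It is connected, because $L$ has no subgroup of index 2. The group $Z=(A_1\cap L)\times\operatorname{im}\theta_u\cong\mathbb Z_7\times\mathbb Z_2$ is regular on both parts.

An element of order 3 in $L$ normalising $Z$ fixes an edge. Based at this edge, the connection set is, up to inversion,
$$\{(0,0),(1,\varepsilon),(2,\varepsilon),(4,\varepsilon)\}.$$
Connectedness gives $\varepsilon=1$, which is P5. ∎

The cover in case 2 does exist, because the two sign characters agree on the antiflag stabiliser $S_3$. So these models also provide the actions of $G$ in types P3 and P5.

**Proposition 4.3.** *If $A_1$ exists and $S\cap C\ne\emptyset$, then $\Gamma$ splits.*

*Proof.* Choose a shift $s\in C$ and take $v=u^s$. The group $A_1/N$ is self-centralising in $\operatorname{Aut}\bar L$. Indeed, it is self-centralising in $\mathrm{Sym}(\bar B)$, and no automorphism exchanging two inequivalent actions centralises it.

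So $s=as'$, where $a\in A_1$ and $s'\in A$ centralises $K/N$. Then $s'$ centralises $K'\ge L$. Thus $s'$ is an isomorphism of $LA_1$-sets from $B$ to $B'$.

If $\theta_u$ were nontrivial, we would therefore be in case 1 with $d=2$. There $LA_1$ is the image of $\mathrm{GL}_2(q)\times N$. Consider the two $N$-orbits over $\langle e_1\rangle$. The matrix $\mathrm{diag}(\lambda,1)$ acts as $\theta_0(\lambda)$ on the one in $B$ and trivially on the one in $B'$. This is a contradiction.

So $\theta_u$ is trivial, and Lemma 3.1 applies to $L$. ∎

## 5. Proof of Theorem B(a)

We first check that the construction has the stated symmetry.

**Lemma 5.1.** *If $S=TR_1\cdots R_r$ is standard, then $N\circ G_1\circ\dots\circ G_r$ acts on $\mathrm{Haar}(C,S)$. Every admissible map preserving $T$ is induced by an automorphism, and the graph is arc-transitive.*

*Proof.* The group $N\times\prod G_i$ acts coordinatewise on $\mathrm{Haar}(N\times\prod Z_i,\ T\times\prod R_i)$. It is transitive on the edges with a given $T$-coordinate. The kernel of the multiplication map onto $C$ lies in the central subgroup $N\times\prod Z_i^\circ$, so the action descends.

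Let $x\mapsto x^k\nu$ be admissible and preserve $T$. Extend $x\mapsto x^k$ to an automorphism $\alpha$ of $C$, using a field automorphism on each piece of type P3 and the identity on the other pieces. Then $\alpha$ preserves each $R_i$. The required automorphism is
$$(x,0)\mapsto(x^\alpha,0),\qquad(x,1)\mapsto(x^\alpha\nu,1).$$
So the graph is edge-transitive, and a reflection reverses an edge. ∎

Now assume $S\cap C=\emptyset$, so that $A=C$. A superscript $+$ denotes the part-preserving subgroup. Let $A_1,\dots,A_r$ be all the minimal groups of Section 4, with associated $K_i$, $L_i$ and $R_i'$.

For $i\ne j$, minimality gives $A_i\cap A_j=N$. So the orders $|A_i/N|$ are pairwise coprime, and $K_i\cap K_j=N$. Consequently $K_j$ centralises $K_i/N$, and hence centralises $L_i$.

Let $Q$ be the subgroup of $Y^+$ centralising every $\bar L_i$. Suppose $Q>N$. Then the block $u^Q$ contains some $B_i=u^{A_i}$. So the stabiliser of $B_i$ in $Q$ is transitive on $\bar B_i$, while centralising the 2-transitive group $\bar L_i$. This is impossible, and therefore
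$$Q=N.\tag{2}$$
As in Proposition 4.3, each element of $C$ acts on $\bar L_i$ as some element of $A_i$ does. By (2), $C=A_1\cdots A_r$.

Put $M=NL_1\cdots L_r$. Then $M/N=\prod\bar L_i$ acts in product action on the $N$-orbits of each part, so $M_u=\prod(L_iN)_u$. Since $L_i$ centralises $A_j$ for $j\ne i$, Proposition 4.2 gives
$$v^{M_u}=v^{R'},\qquad R'=R_1'\cdots R_r'.$$

The image of this set in $\bar V$ is $X_u$-invariant. This is because $X_u$ normalises each $L_i$, and the two orbits of $\bar L_i$ on pairs have different sizes. The $M_u$-orbits above this image are the sets $v^{R'\nu}$ with $\nu\in N$.

An element $g\in X_u$ permutes these orbits by a map $\nu\mapsto\nu^g\nu_g$, for some $\nu_g\in N$. This map is admissible by Proposition 4.2. So $\Gamma(u)=v^{TR'}$, where $T$ is an orbit of a group of admissible maps. This proves the first assertion of Theorem B(a).

For the second, let $g\in Y^+$. It acts on the $i$th factor of $\bar u^{\,C}$ as a permutation normalising $\bar L_i$. In type P3 its field automorphism is trivial on $Z_i^\circ$. So this permutation is induced by an element of $G_i$. By (2), $Y^+=N\circ G_1\circ\dots\circ G_r$.

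Finally, no nontrivial translation preserves $T$, by (T). So $X^+/Y^+$ is identified with a group of admissible maps preserving $T$. By Lemma 5.1 it contains all of them. ∎

## 6. Proof of Theorem B(b)

We prove the following stronger statement by induction on $|D|$.

**Theorem 6.1.** *Let $\Gamma=\mathrm{Cay}(D,S)$ be connected and arc-transitive, with $S\cap C\ne\emptyset$. Then $S$ contains a generator of $C$. If $\Gamma$ is twin-free, the conclusion of Theorem B(b) holds.*

**Proposition 6.2.** *Assume Theorem 6.1 for smaller groups. If $\Gamma$ is as in Theorem 6.1 and is twin-free, then $\Gamma$ splits or $N$ is regular.*

*Proof.* Assume that neither holds. By Proposition 4.3, no group $A_1$ as in Section 4 exists. So $A=C$, and
$$\text{every block }u^H\text{ with }H\le C\text{ satisfies }H\le N.\tag{3}$$
The set $u^C$ contains an edge, so it is not a block. Hence $N\ne C$ and $Y$ is transitive.

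**Step 1. The group $X$ has no components** (subnormal quasisimple subgroups).

Suppose otherwise, and let $M$ be the product of a conjugacy class of components. Then $M\le Y$. Write $B=u^M=u^H$. By (3) and Lemma 3.3, $H\not\le C$.

Choose a maximal block $u^J$ properly inside $B$. Let $\Delta$ be the set of its conjugates inside $B$. Then $X_B$ is primitive on $\Delta$, and the induced group contains a regular cyclic or dihedral subgroup.

By (F1) and (F2), the induced group is almost simple. So exactly one component $L\le M$ acts nontrivially on $\Delta$. It induces the socle and is normalised by $X_B$.

The group $C_J$ is trivial on $\Delta$, so it centralises $L$. Since $C_J\trianglelefteq D$ and $X=X_BD$, it centralises every conjugate of $L$. Any other conjugate fixes each member of $\Delta$ and acts on it inside the solvable group $C_J\wr S_2$. It is therefore trivial on $B$, contrary to Lemma 3.2. Thus $L=M\trianglelefteq X$.

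*Suppose $J\not\le C$.* Then $C_H/C_J$ is regular on $\Delta$ and is inverted by a reflection. By (F1), the socle is alternating or $\mathrm{PSL}_2(q)$.

The group $L$ acts transitively on the set $\tilde\Delta$ of the $2|\Delta|$ orbits of $C_J$ in $B$. Apply Lemma 2.1 to the induced group. It shows that the socle is $\mathrm{PSL}_2(q)$ with $q$ odd, and that $\tilde\Delta$ is the set of nonzero vectors of $\mathbb F_q^2$ modulo square scalars.

The centraliser of this action consists of scalars. So, by (F1), a generator of $C_H$ acts as some $\omega\in\mathbb F_{q^2}^*$ that generates $\mathbb F_{q^2}^*/\mathbb F_q^*$. Then $\omega^{q+1}$ is a nonsquare in $\mathbb F_q$ and acts nontrivially on $\tilde\Delta$. This contradicts $|C_H:C_J|=q+1$.

*Hence $J\le C$.* By (3), $J\le N$. The group $H/J$ is regular and dihedral on $\Delta$. The stabiliser of $u^J$ in $L$ acts on it through a homomorphism onto $J$. If $J\ne1$, Lemma 2.1 and (F2) leave two possibilities.

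- $B=(\mathbb F_q^2\setminus0)/U$ with $q$ odd, and $J=\mathbb F_q^*/U$ acts by scalars. A reflection $b\in H$ has no fixed point on $\Delta$. Involutions outside $\mathrm{PGL}_2(q)$ are conjugate to field automorphisms and have fixed points. So $b$ acts on $B$ as a matrix whose square is a nonsquare scalar. Then $b$ both centralises and inverts $J$, so $U$ is the group of squares. This gives $b^2\ne1$, a contradiction.
- $L=3.A_6$ or $2.M_{12}$. The centraliser of $L$ in $\mathrm{Sym}(B)$ is $\mathbf Z(L)$. So an element of $H$ that induces an element of the socle acts on $B$ as an element of $L$. In the first case $C_H$ gives an element of order 9 in $3.A_6$. In the second, a reflection gives an involution of $2.M_{12}$ that is fixed-point-free on $\Delta$. Both are impossible.

So $J=1$, and $L$ is 2-transitive on each orbit. Since $\Gamma$ does not split, $L_u$ and $L_v$ are not conjugate in $L$. Then $L$ is $A_6$ or $M_{12}$, and $L_u$ is transitive on $v^L$. This contradicts (T) and completes Step 1.

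Let $F$ be the Fitting subgroup of $Y$, and put $P=O_2(Y)$. By Step 1, $F$ is the generalised Fitting subgroup of $Y$. Hence
$$\mathbf C_Y(F)\le F,$$
and in particular $F\ne N$. Also $F=NP$. Indeed, if $O_p(Y/N)\ne1$ with $p$ odd, its orbits give a block with $|H:N|>1$ odd, contrary to (3).

We shall use the following observation. Suppose that $\mathrm{AGL}_k(2)$ contains a regular dihedral group. Jordan form in $\mathrm{GL}_{k+1}(2)$ shows that $k\le4$. If $k=4$, an element of order 8 has a single Jordan block as its linear part, and its fourth power is a translation. If $k=2$, the dihedral group is the translation group.

**Step 2. The order of $N$ is even.**

Suppose that $|N|$ is odd. Let $E\le P$ be a minimal normal subgroup of $X$, of order $2^k$. It is semiregular. Write $u^E=u^H$; then $H\not\le C$ by (3).

By the maximality of $N$, the group $C$ does not centralise $E$. So $2\le k\le4$. Let $K$ be the kernel of $X$ on the $E$-orbits. By Lemma 3.2, $K\le\mathrm{AGL}_k(2)$.

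*Suppose $k=3$ or $4$.* The subgroup $C_H\le K$ acts nontrivially on $E$, and indecomposably if $k=4$. By Clifford's theorem, $K$ is irreducible on $E$. So $KH$ is primitive on $u^E$, and it is 2-transitive by (F2). Since $|KH:K|\le2$ and $2^k-1$ is odd, $K$ is also 2-transitive.

If $k=3$, then $K_u$ has even order, so $K_u=\mathrm{GL}_3(2)$. By (T) it is intransitive on the eight points of $v^E$, so it fixes one of them.

If $k=4$, then $C_H$ is the Sylow 2-subgroup of $C$, because $\mathrm{GL}_4(2)$ has no element of order 8. The odd part of $C$ commutes with a single Jordan block, so it centralises $E$. It then centralises $K/E$, and hence $K$. It is also transitive on the $E$-orbits.

In both cases $K_u$ and $K_v$ are conjugate in $K$. So $\Gamma$ splits, a contradiction.

*Hence $k=2$.* A reflection $b\in H$ centralises $E$, so the squares in $C$ do too. Thus $C$ induces a group of order 2 on $E$, and $X$ induces $S_3$. If $K\ne E$, then $K$ is $A_4$ or $S_4$, and $\Gamma$ splits. So $K=E$. In particular, $E$ contains the involution $z$ of $C$.

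*Suppose $P=E$.* Then $F=N\times E$ and $Y/F\cong S_3$. The group $C\cap F=N\langle z\rangle$ has index 2 in $C$. So $|Y|=24|N|$ and $|V|=8|N|$, and $Y_u=\langle g\rangle$ has order 3.

Choose $\beta\in bE$ fixing $u$. It centralises $E$ and normalises $\langle g\rangle$, so it centralises $g$. It inverts $N$.

The abelian group $F\langle g\rangle/E\cong N\times\langle g\rangle$ acts on the $E$-orbits inside each of the two $F$-orbits. The two kernels are $\langle g\rangle$ and $\langle g\nu\rangle$, for some $\nu\in N$. Both are $\beta$-invariant, so $\nu=\nu^{-1}$ and hence $\nu=1$. Thus $g\in K$, a contradiction.

*Suppose $P>E$.* Choose a block $B$ minimal subject to $u^E\subsetneq B\subseteq u^P$. By (F1), it consists of $r=2$ or $4$ orbits of $E$, on which $X_B$ induces $S_r$. Let $V_r$ be the regular elementary abelian subgroup of $S_r$.

Let $Q$ be the group of elements that fix every conjugate of $B$ and induce on its $E$-orbits an element of $V_r$. This is a normal 2-subgroup of $X$, so it centralises $E$. The quotient $Q/E$ is elementary abelian. The group $Q$ contains an element of $C$ with square $z$, and it maps onto $V_r$ on $B$. The kernel $J=Q_uE$ of this map is abelian.

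Since $\mathbf Z(Q)$ is semiregular, commutation gives an embedding of $X_B$-modules
$$J/E\hookrightarrow\operatorname{Hom}(V_r,E).$$

We claim that the right side is irreducible. The group $X_B$ is irreducible on $E$, because $X=X_BC$. Its subgroup $\mathbf C_{X_B}(E)$ induces all of $\mathrm{GL}(V_r)$: for $r=4$ it is normal and contains $b$, which induces a transposition. The claim follows.

If $J=E$, then every element of $Q\setminus E$ has square $z$, by the transitivity of $\mathbf C_{X_B}(E)$ on $V_r\setminus\{1\}$. So $z$ is central in $X$, a contradiction.

Otherwise $J/E=\operatorname{Hom}(V_r,E)$. An abelian subgroup of $Q$ whose image in $V_r$ has order $2^j$ then meets $J$ in a subgroup of index at least $4^j$ in $J$. So $J$ is the only abelian subgroup of $Q$ of its order, and $J\trianglelefteq X$. But $J$ is not semiregular, contrary to Lemma 3.2. This completes Step 2.

Let $z$ be the involution of $N$. Apply the inductive hypothesis to the quotient of $\Gamma$ by $N$. It gives a shift $s$ with
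$$C=\langle s\rangle N.$$

**Step 3. No abelian normal subgroup of $X$ properly contains $N$.**

Let $M$ be a minimal such subgroup. Then $M\le F$, and $M/N$ is an irreducible $\mathbb F_2X$-module.

The group $I=[M,C]=\{[s,m]:m\in M\}$ is a 2-group, and it is nontrivial by the maximality of $N$. The coset $sI$ consists of conjugates of $s$. Since $sz$ is not a shift, $z\notin I$.

The stabiliser of $u^I$ in $C$ has order $|I|$ or $|I|/2$. It does not contain $z$, because $M$ is semiregular, so it is trivial. Hence $|I|=2$, $I\not\le N$, and $C$ is regular on the $I$-orbits. The group $M/I$ acts faithfully on these orbits and centralises $C$ there. So $M/I$ is cyclic.

On the other hand, $I\not\le N$ implies that $M/N$ has dimension at least 2. The squaring map $M/N\to N/N^2$ is then trivial by irreducibility. So $M\cong N\times M/N$ has 2-rank at least 3, a contradiction.

**Step 4. The final contradiction.**

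By Step 3, $\mathbf Z(F)=N$, and every characteristic abelian subgroup of $F$ lies in $N$. We use P. Hall's argument for groups of symplectic type.

If $F$ had class $c\ge3$, then $\gamma_{c-1}(F)$ would be abelian and noncentral. So $F$ has class 2. If $|F'|=2^e$ with $e\ge2$, then the $2^{e-1}$th powers would generate a noncentral abelian subgroup. So $|F'|=2$, and $W=F/N$ is a symplectic space over $\mathbb F_2$.

By Step 3, $W$ has no nonzero totally isotropic $X$-submodule. So every $X$-submodule is nondegenerate, and $W$ is completely reducible. By Clifford's theorem, it is also completely reducible for the kernel $K$ of $X$ on the $F$-orbits. An automorphism of $F$ that is trivial on $N$ and on $W$ is inner, so
$$\mathbf C_Y(W)=F.\tag{4}$$

Write $u^F=u^H$; then $H\not\le C$. Use the notation of Lemma 3.4. The totally isotropic subspace $W_x$ depends only on $x^F$, so it is $K$-invariant. Put $d=\dim W_u$ and $k=\dim W/W_u$. Then $d\le k\le4$, and $k+d$ is even.

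We have $I^\perp=\mathbf C_F(C)/N$. Together with $C/N$, it generates an abelian group on $\bar V$. This group is either regular, with $C/N$ of index 2, or embeds in $(C/N)^2$. So Lemma 3.4 gives
$$d\le\dim I^\perp\le2.$$

*Suppose $d=1$*, so that $k=1$ or $3$. All the $W_x$ lie in the $X$-submodule $W_0=\mathbf C_W(K)$. If $k=3$, then $W_0\ne W$, because $C_H/N$ has order 4 and cannot act by translations. So in both cases $W_0$ is an irreducible plane.

Its three lines are therefore the $W_x$, and $C$ permutes them transitively. So $s$ has order 3 on $W_0$, and $W_0\le I$. This contradicts Lemma 3.4.

*Hence $k=2$ or $4$.* If $k=4$, then $W/W_u$ is indecomposable for $C_H$, and so it is irreducible for $K$. Its submodule $W_u^\perp/W_u$ is nonzero, which forces $d=0$.

Let $c_0$ generate the subgroup of $C$ of order $2|N|$. It acts as a translation on each $\overline{x^F}$, so it acts trivially on every $W/W_x$. Since $\bigcap_xW_x=0$, equation (4) gives $c_0\in F$.

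If 4 divided $|N|$, squaring would give an $X$-invariant linear map $W\to N/N^2$ that is nonzero on $c_0$. This would yield an invariant line. So $|N|\equiv2\pmod4$, the group $P$ is extraspecial, and squaring defines an $X$-invariant quadratic form on $W$. Three cases remain.

*Case $(k,d)=(4,0)$.* The regular dihedral group $H/N$ lies in $2^4{:}\mathrm O_4^\pm(2)$. This group is primitive but not 2-transitive, contrary to (F2).

*Case $(k,d)=(2,2)$.* Here $\dim I^\perp=2$. The group $\mathbf C_F(C)$ has the central subgroup $\langle c_0\rangle$ of index 2, so it is abelian. Thus $I=I^\perp$ and $(s-1)^2=0$. By (4), $s^2\in C\cap F=\langle c_0\rangle$.

Choose $m\in F$ that commutes with $c_0$ and has $mN\notin I$. Write $m^s=my$. Then $yN$ is a nonzero vector of $I$, and $s$ centralises $y$. From $m=m^{s^2}=my^2$ we get $y^2=1$. From $(my)^2=m^2$ we then get $[m,y]=1$.

So $yN$ is the unique nonzero vector of $I\cap(mN)^\perp$, which is $c_0N$. But $c_0N$ contains no involution, a contradiction.

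*Case $(k,d)=(2,0)$.* Irreducibility gives $P=Q_8$. Since $s\notin N=\mathbf C_Y(F)$, Lemma 3.4 shows that $s$ acts nontrivially on $W$. It fixes $c_0N$, so it has order 2 on $W$. Thus $Y/F\cong S_3$ and $n=4|N|$. As before, $Y_u=\langle g\rangle$ has order 3.

Write a reflection $b\in H$ as $b=\beta\nu x$, where $\beta\in X_u$, the element $\nu\in N$ has odd order, and $x\in P$ has order 4. Since $b$ acts as a translation on $\overline{u^F}$, the element $\beta$ is trivial on $W$. So $\beta$ centralises $g$.

It follows that $\beta$ induces an inner automorphism of $P$ that commutes with $g$. Hence $\beta$ centralises $P$. Since it inverts $N$, we obtain $b^2=\beta^2z$. This element moves $u$, which contradicts $b^2=1$. ∎

*Proof of Theorem 6.1.* Suppose that $D$ acts transitively on a smaller connected arc-transitive graph, on which some element of $C$ is a shift. Then some generator of $C$ is a shift on that graph. This follows from (F3) if $C$ is transitive and from induction otherwise, because generators of quotients of $C$ lift to generators.

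If $\Gamma$ has twins, apply this observation to the quotient by the twin classes. A shift of the quotient is a shift of $\Gamma$, so we are done. We may therefore assume that $\Gamma$ is twin-free and use Proposition 6.2.

Suppose that $N$ is regular. Then $C$ has index 2 in $N$, and $\Gamma=\mathrm{Cay}(N,T)$, where $T$ is an orbit of $X_u=\operatorname{Aut}(N,T)$. This is the conclusion of Theorem B(b). If $s\in S\cap C$ were a $p$th power in $C$ for a prime $p\mid n$, then $T\subseteq N^p\ne N$, contrary to connectedness. So $s$ generates $C$.

Suppose that $\Gamma=\mathsf K_m\times\Gamma'$ splits. The case where $\Gamma'$ is a loop is immediate. Otherwise $\Gamma'$ is connected, twin-free and arc-transitive. A generator of $C$ has cycles of length $m$ or $m/2$ on $\mathsf K_m$, so it is a shift there. By the observation above, $S$ contains a generator.

By (F3) or induction, $\Gamma'$ is of abelian type and has the stated automorphism group. Its abelian group $A'$ contains a cyclic subgroup isomorphic to the group induced by $C$ on $\Gamma'$. So $C$ embeds in $\mathbb Z_m\times A'$ with index 2. Hence $\Gamma$ is of abelian type, and $X=S_m\times\operatorname{Aut}\Gamma'$ has the stated form. ∎

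## 7. Proofs of Theorems A and C

*Proof of Theorem A.* A connected arc-transitive dihedrant is $\Sigma[\overline{\mathsf K}_t]$, where $\Sigma$ is its quotient by the twin classes. The graph $\Sigma$ is connected, twin-free and arc-transitive, and it is a circulant or a dihedrant. Now apply (F3) or Theorem B.

Conversely, graphs of abelian type are arc-transitive, and so are Haar graphs of standard sets by Lemma 5.1.

Suppose that an abelian group has a cyclic subgroup $C$ of index 2, and let $a$ be an element outside $C$. On any undirected Cayley graph of this group, the translations by $C$ and the map $x\mapsto ax^{-1}$ generate a regular dihedral group of automorphisms. (This is the device behind Dillon's dihedral trick.) So every $\Sigma$ in the theorem is a dihedrant or a circulant of odd order.

Pull the connection set back along a homomorphism of dihedral or cyclic groups with kernel of order $t$. This shows that $\Sigma[\overline{\mathsf K}_t]$ is a dihedrant or a circulant. It is arc-transitive, and circulants of even order are dihedrants. ∎

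*Proof of Theorem C.* Affinely equivalent sets clearly give isomorphic graphs. For the converse, the twin classes are cosets of a subgroup of $C$ determined by its order, and affine maps lift from quotients of $C$. So we may assume that the graph is twin-free.

Let $C^*\le X$ be another cyclic group that is regular on both parts. It suffices to show that $C^*$ is conjugate to $C$. Indeed, an isomorphism can then be chosen to preserve the parts and normalise $C$, and such an isomorphism is affine.

The group $C^*$ also lies in a regular dihedral group, so Sections 3–5 apply to it. Let $N^*$ be its largest $X$-normal subgroup.

Suppose $u^{N^*}\not\subseteq u^N$. Then $u^{NN^*}$ contains some block $B_i$. So the group induced by $X_{B_i}$ on $\bar B_i$ has a transitive cyclic normal subgroup, contrary to Proposition 4.1. By symmetry, $N$ and $N^*$ have the same orbits.

Suppose that their Sylow $p$-subgroups $N_p$ and $N_p^*$ differ. The product $N_pN_p^*$ has class at most 2. It contains an $X$-normal subgroup $Q=N_p\rtimes Q_u$ with $|Q_u|=p$. By Lemma 3.2, $Q$ is nonabelian, so it is a modular $p$-group or is dihedral of order 8.

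In the modular case, $\Omega_1(Q)$ is abelian and not semiregular, contrary to Lemma 3.2. In the dihedral case, $N_2N_2^*$ acts faithfully on four points, so it has only one cyclic subgroup of order 4. This is also a contradiction. Thus $N=N^*$.

By Section 5, both $C/N$ and $C^*/N$ are products of regular cyclic subgroups of the commuting groups $K_i/N\cong G_i/Z_i^\circ$. In each of these groups the regular cyclic subgroups are conjugate: they are generated by $m$-cycles in $S_m$, or are Singer subgroups, or are Sylow subgroups. Hence $C^*$ is conjugate to $C$. ∎

## References

1. J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.
2. A. Devillers, M. Giudici, W. Jin, Arc-transitive bicirculants, arXiv:1904.06467.
3. S. F. Du, A. Malnič, D. Marušič, Classification of 2-arc-transitive dihedrants, *J. Combin. Theory Ser. B* 98 (2008).
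4. J.-J. Huang, Y.-Q. Feng, J.-X. Zhou, F.-G. Yin, The classification of two-distance transitive dihedrants, arXiv:2403.01075.
5. J.-J. Huang, J.-H. Xie, On arc-transitive inner-automorphic Cayley graphs on dihedral groups, arXiv:2604.04366.
6. W. Jin, Two-arc-transitive bicirculants, arXiv:2211.14520.
7. G. A. Jones, Cyclic regular subgroups of primitive permutation groups, *J. Group Theory* 5 (2002).
8. I. Kovács, Classifying arc-transitive circulants, *J. Algebraic Combin.* 20 (2004).
9. I. Kovács, Arc-transitive dihedrants of odd prime-power order, *Graphs Combin.* 29 (2013).
10. I. Kovács, B. Kuzman, A. Malnič, On non-normal arc transitive 4-valent dihedrants, *Acta Math. Sin. (Engl. Ser.)* 26 (2010).
11. I. Kovács, D. Marušič, M. Muzychuk, On dihedrants admitting arc-regular group actions, *J. Algebraic Combin.* 33 (2011).
12. C. H. Li, The finite primitive permutation groups containing an abelian regular subgroup, *Proc. London Math. Soc.* 87 (2003).
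13. C. H. Li, Permutation groups with a cyclic regular subgroup and arc transitive circulants, *J. Algebraic Combin.* 21 (2005).
14. C. H. Li, B. Xia, S. Zhou, An explicit characterization of arc-transitive circulants, *J. Combin. Theory Ser. B* 150 (2021).
15. D. Marušič, T. Pisanski, Symmetries of hexagonal molecular graphs on the torus, *Croat. Chem. Acta* 73 (2000).
16. J. Pan, Locally primitive Cayley graphs of dihedral groups, *European J. Combin.* 36 (2014).
17. Z. Qiao, S. F. Du, J. H. Koolen, 2-walk-regular dihedrants from group divisible designs, *Electron. J. Combin.* 23(2) (2016), P2.51.
18. S. J. Song, C. H. Li, H. Zhang, Finite permutation groups with a regular dihedral subgroup, and edge-transitive dihedrants, *J. Algebra* 399 (2014).
19. D. Wiedemann, M. Zieve, Equivalence of sparse circulants: the bipartite Ádám problem, arXiv:0706.1567.
20. H. Wielandt, *Finite Permutation Groups*, Academic Press, 1964.
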